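# Optimal Adaptive Estimation of Banded Covariance Operators in Every Physical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how the dimension $d$ of the domain affects the estimation of a banded covariance operator on $L^2([0,1]^d)$. Al-Ghattas, Chen, Sanz-Alonso and Waniorek found the minimax rate for Gaussian data and fixed $d$, using an estimator tuned with the kernel decay and the effective dimension. For Gaussian data, we give an estimator with no tuning parameters and a sharper bound whose constant does not depend on $d$. For regularly decaying kernels, we prove a matching lower bound for all physical dimensions, effective dimensions and sample sizes. We then find, and attain adaptively, the minimax rate in fixed dimension for corrupted data with $q>2$ moments. Here uniformity in $d$ fails for every estimator, even for uncorrupted sub-Gaussian processes. The worst-case loss is of exact order $(d/\log d)^{\alpha/2}$ for kernels with polynomial decay of order $\alpha$, and it is exponential in $d$ for compactly supported kernels.

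## 1 Introduction

When the correlations of a random field are short-ranged, its covariance operator $\mathcal C$ can be learned from far fewer samples than its effective dimension $r(\mathcal C)=\operatorname{Tr}(\mathcal C)/\|\mathcal C\|$. Al-Ghattas, Chen, Sanz-Alonso and Waniorek [1] made this precise for $N$ independent copies of a Gaussian process on $D=[0,1]^d$. Suppose the off-diagonal mass of the kernel decays like a sequence $\nu=(\nu_m)$. Their Theorem 2.5 shows that a tapering estimator has expected relative error at most a $d$-dependent constant times
$$
\varepsilon_*+\Big(\sqrt{\tfrac{\log r(\mathcal C)}{N}}\vee \tfrac{\log r(\mathcal C)}{N}\Big),\qquad \varepsilon_*=\max_{m\in\mathbb N}\Big\{\nu_m\wedge\sqrt{m^d/N}\Big\}.\tag{1.1}
$$
Their Theorem 2.8 gives the corresponding lower bound for fixed $d$.

That paper raises three questions about this result. Can one adapt to the unknown decay (Remark 2.7)? Can the exponential dependence on $d$ be made polynomial (Remark A.4)? What happens for non-Gaussian or corrupted data (concluding section)? We answer all three. The last two are linked: the dependence on $d$ can be removed entirely for Gaussian data, but not under moment assumptions.

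### 1.1 Related work

#### 1.1.1 Banded covariance matrices: Rates and adaptation

Banding was analyzed in [4], and the minimax rate was found in [7]. Xiao and Bunea [20] showed that a hard cutoff attains it. Adaptive estimators are given by Cai and Yuan [6] and by Huang, Ing and Tsay [14]. Sun, Chen and Qiu [19] treat lattices of fixed dimension $d$. These results concern light-tailed vectors, and their bounds involve the number of grid points.

#### 1.1.2 General masks

The bounds for arbitrary masks in [10, 16] multiply the size of the band by logarithmic factors, which is too costly for (1.1). We use the moment comparison idea of Bandeira and van Handel [3], developed for Wishart-type matrices with independent entries in [5].

#### 1.1.3 Heavy tails and corruption

Banded matrices were studied under Huber contamination in [9], and under four moments, up to logarithmic factors, in [15]. Without structure, optimal dimension-free bounds are due to [2, 17], and the range $2<q<4$ is treated in [18]. Our local estimates combine the Gaussian smoothing of Catoni and Giulini [8] with the trimming argument of Oliveira and Rico [17].

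### 1.2 Main contributions and outline

- Section 2 treats Gaussian data. Theorem 2.3 replaces $m^d$ in (1.1) by the volume of a ball of radius $m$, has a constant free of $d$, and requires no tuning. Theorem 2.6 gives lower bounds with absolute constants.
- Section 3 treats corrupted data with $q>2$ moments. Theorems 3.2 and 3.4 give the minimax rate for fixed $d$. Theorem 3.5 and Corollary 3.6 determine the price of dropping Gaussianity as $d$ grows.
- Section 4 states what remains open. The longer proofs are in the appendices.

### 1.3 Notation

Constants hidden in $\lesssim$ and $\asymp$ are absolute unless stated otherwise, and they never depend on $d$. Processes are centered and jointly measurable, with kernel $k(x,y)=\mathbb E[u(x)u(y)]$. We write $f\circ\mathcal C$ for the operator with kernel $fk$, and we identify bounded functions with multiplication operators. The relative error of $T$ is $\|T-\mathcal C\|/\|\mathcal C\|$. The volume $\omega_d$ of the Euclidean unit ball satisfies
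$$
\omega_d\le 6,\qquad (2/\sqrt d)^d\le\omega_d\le(4.2/\sqrt d)^d.\tag{1.2}
$$

## 2 Estimating banded covariance operators from Gaussian data

### 2.1 Upper bound

We use the class of [1], with its implicit constant named $A$.

**Definition 2.1.** Let $r,A\ge1$, and let $\nu$ be nonnegative and nonincreasing with $\nu_1=1$. The class $\mathcal F=\mathcal F(r,\nu,A)$ consists of the nonzero covariance operators such that

1. $r(\mathcal C)\le r$ and $\sup_x k(x,x)\le A\operatorname{Tr}(\mathcal C)$;
2. $\sup_x\int_{\|x-y\|>m\,r(\mathcal C)^{-1/d}}|k(x,y)|\,dy\le A\nu_m\|\mathcal C\|$ for all $m\in\mathbb N$.

Since $|k|\le A\,r(\mathcal C)\|\mathcal C\|$, Schur's test gives, for every $m$,
$$
\|\mathcal C\|\le\sup_x\int_D|k(x,y)|\,dy\le A(\omega_dm^d+\nu_m)\|\mathcal C\|.\tag{2.1}
$$
At $m=1$ the right side is at most $7A\|\mathcal C\|$. For $m\le\sqrt d/5$ the term $\omega_dm^d$ is exponentially small, so the class is empty if $\nu$ decays much before $m$ reaches order $\sqrt d$. We therefore normalize polynomial decay as
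$$
\nu_m=\min\{1,(2\sqrt d/m)^\alpha\},\qquad\alpha>0.\tag{2.2}
$$

**Definition 2.2.** For $\gamma\in(0,1/2]$ and $\omega>0$, let
$$
\mathcal R_\gamma(\omega)=\min\Big\{1,\ \Big(\frac rN\Big)^\gamma,\ \min_{m\in\mathbb N}\Big[\nu_m+\Big(\frac{\omega m^d}N\Big)^\gamma\Big]+\Big(\frac{\log(er)}N\Big)^\gamma\Big\}.
$$

We now define the estimator $\widetilde{\mathcal C}$. It is zero if $N<4$. Otherwise put $n=2\lfloor N/4\rfloor\ge N/4$. The first $n$ observations form the first batch, and the last $n$ form the second.

*Pilot.* From the first batch compute
$$
\hat a_1=\frac1n\sum_{i\le n}\|u_i\|^2,\qquad \hat a_2=\frac2n\sum_{i\le n/2}\langle u_{2i-1},u_{2i}\rangle^2,\qquad \hat r=1\vee\frac{6\hat a_1^2}{\hat a_2},
$$
with $\hat r=1$ if $\hat a_2=0$. Let $J=\min\{2N,\lfloor\log_2\hat r\rfloor\}$.

*Candidates.* Let $\widehat{\mathcal C}$ be the sample covariance of the first batch, and define $\kappa_j$ by $\omega_d\kappa_j^d=2^{-j}$. The candidates are $0$, $\widehat{\mathcal C}$, and $\mathbf 1\{\|x-y\|\le\kappa_j\}\circ\widehat{\mathcal C}$ for $0\le j\le J$.

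*Selection.* For each pair of candidates $T,T'$, take a unit vector $v$ with $|\langle(T-T')v,v\rangle|=\|T-T'\|$. Let $V$ be the set of these vectors, and let $\widehat Q(v)$ be the mean of $\langle u_i,v\rangle^2$ over the second batch. Then $\widetilde{\mathcal C}$ is a candidate minimizing
$$
\max_{v\in V}|\langle Tv,v\rangle-\widehat Q(v)|.\tag{2.3}
$$
This is an operator version of minimum distance selection [13, 21].

**Theorem 2.3.** For all $d$ and $N$, and every Gaussian process with $\mathcal C\in\mathcal F(r,\nu,A)$,
$$
\frac{\mathbb E\|\widetilde{\mathcal C}-\mathcal C\|}{\|\mathcal C\|}\lesssim A\,\mathcal R_{1/2}(\omega_d).
$$

This contains (1.1) with a constant free of $d$. Indeed, the tapering index $m_*$ of [1] satisfies $\nu_{m_*}\le\varepsilon_*$ and $m_*^d/N\le2^d\varepsilon_*^2$ by [1, Lemma A.3], and $2^d\omega_d$ is bounded.

The main step is the following inequality, which uses no geometry.

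**Proposition 2.4.** Let $u$ be a Gaussian process on a $\sigma$-finite measure space with $0<\int k(x,x)\,dx<\infty$, and let $\widehat{\mathcal C}$ be the sample covariance of $n$ copies. Let $f$ be symmetric and measurable with $|f|\le1$. Suppose that $\Lambda$ bounds the norm of the operator with kernel $|k|$, and that $\tau\ge\sup_x\int|f(x,y)|k(y,y)\,dy$. Then
$$
\mathbb E\|f\circ(\widehat{\mathcal C}-\mathcal C)\|\lesssim\Lambda(\sqrt z+z),\qquad z=\frac{\tau/\Lambda+\log(e\,r(\mathcal C))}{n}.
$$

**Remark 2.5.** A change of estimator is necessary. Take an integer $m\ge2\sqrt d$ and $N>m^d$. Let $\nu$ equal one before $m$ and be at most $N^{-1/2}$ from $m$ on, so that $m_*=m$. Let $u$ take independent standard normal values on $(2m-1)^d$ congruent cubes. The taper of [1] equals one whenever $x$ lies in the central cube. That row alone gives expected relative error $\gtrsim\sqrt{(2m-1)^d/N}$, whereas (1.1) is $\lesssim\sqrt{m^d/N}$. The constant for that estimator is thus at least of order $(3/2)^{d/2}$.

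### 2.2 Lower bound

In view of (2.1), lower bounds require the class not to be too small. We assume
$$
A\ge2\qquad\text{and}\qquad A\nu_m\ge1\ \text{ for all } m<2\sqrt d.\tag{2.4}
$$

**Theorem 2.6.** Assume (2.4), and let $\mathcal M$ be the minimax expected relative error over Gaussian processes with $\mathcal C\in\mathcal F$.

(a) For all $d,N,r$, we have $\mathcal M\gtrsim\mathcal R_{1/2}(9^{-d}\omega_d)$.

(b) Let $m_\circ=\min\{m:\nu_m^2\le\omega_dm^d/N\}$. If $3d^{3/2}\le m_\circ\le r^{1/d}/(4\sqrt d)$, then $\mathcal M\gtrsim\mathcal R_{1/2}(\omega_d)$.

Part (b) shows that $\omega_d$ is the correct factor. The loss in part (a) is a constant dilation of the bandwidth, which does not affect regular sequences.

**Corollary 2.7.** Assume (2.4) and $\nu_m\le K\nu_{2m}$ for all $m$. Then $\mathcal M\asymp\mathcal R_{1/2}(\omega_d)$ for all $d,N,r$, with constants depending only on $A$ and $K$. For (2.2), with constants depending only on $A$ and $\alpha$,
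$$
\mathcal M\asymp\min\Big\{1,\ \sqrt{\tfrac rN},\ N^{-\frac\alpha{2\alpha+d}}+\sqrt{\tfrac{\log(er)}N}\Big\}.
$$

*Proof.* For $m'=\lceil m/18\rceil$ we have $\nu_{m'}\le K^5\nu_m$ and $\omega_d(m')^d\le6\vee9^{-d}\omega_dm^d$. This proves the first claim. The second follows from the fact that, for (2.2) and $b=N^{\gamma/(\alpha+\gamma d)}$,
$$
b^{-\alpha}=(b^d/N)^\gamma\le\min_m\big[\nu_m+(\omega_dm^d/N)^\gamma\big]\le c(\alpha)\,b^{-\alpha}.\tag{2.5}
$$
For the lower bound, use (1.2) and distinguish whether $m\ge b\sqrt d/2$. For the upper bound, take $m=1\vee\lfloor b\sqrt d/5\rfloor$. ∎

## 3 Estimating banded covariance operators from heavy-tailed data

### 3.1 Upper bound

**Assumption 3.1.** The functions $u_1,\dots,u_N$ are independent copies of a process $u$ with $\mathcal C\in\mathcal F$. Moreover:

1. For some $q>2$ and $L\ge1$, $\|\langle u,v\rangle\|_{L^q}\le L\langle\mathcal Cv,v\rangle^{1/2}$ for all $v\in L^2(D)$.
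2. We observe $\tilde u_1,\dots,\tilde u_N\in L^2(D)$, with $\tilde u_i\ne u_i$ for at most $\eta N$ indices.
3. $(\tilde u_i)_{i\le N/2}$ is independent of $(u_i)_{i>N/2}$.

The last condition allows, for example, an adversary who inspects and corrupts the data as they arrive. Set
$$
\gamma=\min\Big\{\frac12,1-\frac2q\Big\},\qquad
\mathcal E(\omega)=\min\Big\{1,\ \mathcal R_\gamma(\omega)+\Big(\frac{\log(1/\delta)}N\Big)^\gamma+\eta^{1-2/q}\Big\}.
$$

**Theorem 3.2.** Let $\delta\in(0,1/2]$ and $\eta\in[0,1]$. There is an estimator, depending only on $d,N,\eta,\delta$, for which each of the following holds with probability at least $1-\delta$ under Assumption 3.1.

(a) Its relative error is at most $c(A,q,L)\,8^d\,\mathcal E(\omega_d)$.

(b) If $\nu$ is given by (2.2), its relative error is at most
$$
c(A,q,L,\alpha)\Big(\frac d{\log(ed)}\Big)^{\alpha/2}\mathcal E(\omega_d).
$$

In particular, four moments suffice for the rate (1.1) when $d$ is fixed.

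**Remark 3.3.** Condition 3 is used only to select among candidates. If $r(\mathcal C)$, $\nu$ and $q$ are known, the candidate singled out in the proof satisfies the same bounds against an adversary who sees the whole sample.

### 3.2 Lower bound

**Theorem 3.4.** Assume (2.4), $L\ge\sqrt{3q}$ and $\delta\le1/15$. For every estimator there is a model satisfying Assumption 3.1 under which, with probability greater than $\delta$, the relative error is $\gtrsim\mathcal E(9^{-d}\omega_d)$.

Since $\mathcal E(9^{-d}\omega_d)\ge3^{-d}\mathcal E(\omega_d)$, the minimax rate for fixed $d$ is $\mathcal E(\omega_d)$, for every $\nu$, $N$ and $r$.

### 3.3 Physical dimension and Gaussianity

One would like to remove the factors depending on $d$ in Theorem 3.2, as in the Gaussian case. This is impossible.

**Theorem 3.5.** Assume (2.4). Let $a\ge2$ and $d\ge64a^2$ be integers, and put $N=a^d$ and $\theta=2^{-d/(64a^2)}$. There is $r$ with $\log(er)\le13\,\theta N$ such that the following holds. For every estimator based on $N$ uncorrupted observations, there is a process with $\mathcal C\in\mathcal F(r,\nu,A)$ for which the relative error is at least $1/32$ with probability at least $1/23$. This process satisfies
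$$
\mathbb E e^{\langle u,v\rangle}\le e^{\langle\mathcal Cv,v\rangle}\quad\text{for all }v,
$$
as well as condition 1 of Assumption 3.1 for every $q$, with $L=\sqrt{2q}$.

The construction splits a banded covariance into its large and small eigenvalues. The large ones form a diffuse kernel, which random signs make hard to detect. The small ones would reveal those signs, but they are carried by an event of probability $\theta$. In some region of the domain this event is never observed.

**Corollary 3.6.** Fix $A\ge2$, $q>2$, $L\ge\sqrt{3q}$, $\eta=0$ and $\delta=1/24$. Let $\Gamma_d$ be the infimum of all $\Gamma$ such that, for every $N$ and $r$, some estimator has relative error at most $\Gamma\mathcal E(\omega_d)$ with probability at least $1-\delta$ under Assumption 3.1. With positive constants independent of $d$:

(a) if $\nu$ is given by (2.2), then $\Gamma_d\asymp(d/\log(ed))^{\alpha/2}$;

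(b) if $\nu_m=\mathbf 1\{m<2\sqrt d\}$, then $e^{cd}\lesssim\Gamma_d\lesssim8^d$.

*Proof.* The upper bounds are Theorem 3.2, and Theorem 3.4 covers bounded $d$. For large $d$, Theorem 3.5 gives $\Gamma_d\ge1/(32\,\mathcal E(\omega_d))$.

For (a), take $a=\lfloor c_0\sqrt{d/\log d}\rfloor$, with $c_0=c_0(\alpha,q)$ so small that $\theta^\gamma\le d^{-\alpha/2}$. At $m=\lfloor a\sqrt d/9\rfloor$ we have $\omega_dm^d/N\le2^{-d}$ and $\nu_m\lesssim a^{-\alpha}$. Hence $\mathcal E(\omega_d)\lesssim(\log d/d)^{\alpha/2}$.

For (b), take $a=16$. At $m=\lceil2\sqrt d\rceil$ we have $\nu_m=0$ and $\omega_dm^d/N\le(13/16)^d$. Hence $\mathcal E(\omega_d)\lesssim e^{-cd}$. ∎

For $q\ge4$, the benchmark $\mathcal E(\omega_d)$ in this corollary has the order of the Gaussian bound in Theorem 2.3.

## 4 Conclusions

Adaptation does not change the rate of banded covariance operator estimation. The physical dimension contributes no prefactor for Gaussian data, and an unavoidable one under moment assumptions. The following questions remain.

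1. For abruptly decaying $\nu$ outside the range of Theorem 2.6(b), our Gaussian bounds can differ by a factor exponential in $d$.
2. We have not identified the base of the exponential in Corollary 3.6(b).
3. We give no efficient algorithm for the estimator of Theorem 3.2, and we do not know whether it remains adaptive without condition 3 of Assumption 3.1.

## Appendix A. Proofs of results in Section 2

### A.1 Gaussian data: Upper bound

*Proof of Proposition 2.4.* Let $Z=f\circ(\widehat{\mathcal C}-\mathcal C)$, and let $s\ge1$ and $M\ge1\vee(\tau/\Lambda)$ be integers. With $x_{2s+1}=x_1$,
$$
\operatorname{Tr}Z^{2s}=\int\prod_{i=1}^{2s}f(x_i,x_{i+1})\,\frac1n\sum_{l_i=1}^n\big(u_{l_i}(x_i)u_{l_i}(x_{i+1})-k(x_i,x_{i+1})\big)\,dx.
$$
The expected absolute value of the integrand is at most $c(s)\prod_ik(x_i,x_i)$, so Fubini's theorem applies. Wick's formula gives
$$
\mathbb E\operatorname{Tr}Z^{2s}=\sum_{\mathfrak p}w(\mathfrak p)I(\mathfrak p).
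$$
Here $\mathfrak p$ ranges over the pairings of the $4s$ Gaussian variables that never pair the two variables of one factor. The weight $w(\mathfrak p)\ge0$ is the fraction of vectors $(l_i)$ that agree on any two factors linked by $\mathfrak p$. The integrand of $I(\mathfrak p)$ consists of the $2s$ factors $f$ and one factor $k$ for each pair.

Each $x_i$ occurs in exactly two Gaussian variables. The factors $k$ therefore split $x_1,\dots,x_{2s}$ into disjoint cycles, with lengths one and two allowed. Let $\ell(\mathfrak p)$ be their number. Write $k_y=k(y,\cdot)$. Since $\langle k_y,v\rangle=\mathbb E[u(y)\langle u,v\rangle]$, we have
$$
\|k_y\|^2\le\|\mathcal C\|k(y,y)\le\Lambda k(y,y).
$$
Hence a cycle of length $j\ge2$ through $y$ satisfies
$$
\int|k(y,y_2)\cdots k(y_j,y)|\,dy_2\cdots dy_j\le\Lambda^{j-2}\|k_y\|^2\le\Lambda^{j-1}k(y,y).
$$
The final bound also holds for $j=1$.

The factors $f$ connect all the cycles. Keep $\ell(\mathfrak p)-1$ of them forming a rooted spanning tree on the cycles, and bound the others by one. A leaf of length $j$ is attached by a single factor $f(x,y)$. Integrating its variables gives at most $\tau\Lambda^{j-1}\le M\Lambda^j$, uniformly in $x$. Remove the leaves successively. The root, of length $j$, contributes at most $\Lambda^{j-1}\operatorname{Tr}\mathcal C\le\Lambda^jr(\mathcal C)$. Thus
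$$
|I(\mathfrak p)|\le r(\mathcal C)\Lambda^{2s}M^{\ell(\mathfrak p)-1}.
$$

Apply the same expansion to a standard Gaussian vector in $\mathbb R^M$, with counting measure, $f=1$ and sample covariance $W$. The weights are unchanged, and $I(\mathfrak p)=M^{\ell(\mathfrak p)}$. Therefore
$$
\mathbb E\|Z\|^{2s}\le\frac{r(\mathcal C)\Lambda^{2s}}M\,\mathbb E\operatorname{Tr}(W-I)^{2s}\le r(\mathcal C)\Lambda^{2s}\,\mathbb E\|W-I\|^{2s}.
$$
By [11, Theorem II.13], with probability at least $1-2e^{-t^2/2}$ all eigenvalues of $W^{1/2}$ lie within $(\sqrt M+t)/\sqrt n$ of one. Integrating this tail bound gives
$$
(\mathbb E\|W-I\|^{2s})^{1/2s}\lesssim\sqrt{(M+s)/n}+(M+s)/n.
$$
Take $s=\lceil\log(e\,r(\mathcal C))\rceil$ and the smallest admissible $M$. ∎

**Lemma A.1.** For any finite list of compact self-adjoint candidates and any $\widehat Q$, a minimizer $\widetilde{\mathcal C}$ of (2.3) satisfies
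$$
\|\widetilde{\mathcal C}-\mathcal C\|\le3\min_T\|T-\mathcal C\|+2\Delta,\qquad\Delta=\max_{v\in V}|\widehat Q(v)-\langle\mathcal Cv,v\rangle|.
$$

*Proof.* Let $e(T)$ denote (2.3). By the choice of $V$,
$$
\|\widetilde{\mathcal C}-T\|\le e(\widetilde{\mathcal C})+e(T)\le2e(T)\le2\|T-\mathcal C\|+2\Delta.\qquad∎
$$

*Proof of Theorem 2.3.* The rate is nondecreasing in $r$, so we may take $r=r(\mathcal C)$. Write $\mathcal R=\mathcal R_{1/2}(\omega_d)$, and note that $\mathcal R\ge\min\{1,\sqrt{\log(er)/N}\}$. In particular, the case $N<4$ is trivial.

**Pilot.** The variables $\|u_1\|^2$ and $\langle u_1,u_2\rangle^2$ have means $\operatorname{Tr}\mathcal C$ and $\operatorname{Tr}\mathcal C^2$. Their second moments are at most nine times their squared means. Let $\Omega$ be the event that $\hat a_1$ and $\hat a_2$ both have relative error at most $1/2$. Chebyshev's inequality gives $\mathbb P(\Omega^c)\lesssim1/N$. Since $r\le(\operatorname{Tr}\mathcal C)^2/\operatorname{Tr}\mathcal C^2\le r^2$, on $\Omega$ we have
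$$
r\le\hat r\le27r^2.\tag{A.1}
$$

**A good candidate.** By (2.1), Proposition 2.4 applies with $\Lambda=7A\|\mathcal C\|$. If $\mathcal R=1$, let $T=0$. If $\mathcal R=\sqrt{r/N}$, let $T=\widehat{\mathcal C}$, for which $\tau/\Lambda\le r$.

Otherwise $\log(er)\le N$, and the minimizing $m$ satisfies $\omega_dm^d\le r$. Choose an integer $0\le j\le\log_2r$ with
$$
1\vee\omega_dm^d\le r2^{-j}\le2(1\vee\omega_dm^d),\tag{A.2}
$$
and let $T$ be the estimator banded at radius $\kappa_j\ge mr^{-1/d}$. Its bias is at most $A\nu_m\|\mathcal C\|$ by Schur's test, and $\tau/\Lambda\le r2^{-j}$.

In every case $\mathbb E\|T-\mathcal C\|\lesssim A\mathcal R\|\mathcal C\|$, and $T$ is a candidate on $\Omega$.

**Selection.** Given the first batch, $\widehat Q(v)$ has the law of $\langle\mathcal Cv,v\rangle\chi_n^2/n$. Also $|V|\le(J+3)^2$ and $J\le2N$. The conditional expectation of $\Delta$ is therefore $\lesssim\|\mathcal C\|\sqrt{\log(J+3)/N}$. This is always $\lesssim\|\mathcal C\|$, and on $\Omega$ it is $\lesssim\mathcal R\|\mathcal C\|$. Apply Lemma A.1, comparing with $T$ on $\Omega$ and with $0$ on $\Omega^c$. ∎

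### A.2 Gaussian data: Lower bound

We use the piecewise constant lifting of [1, Proposition 2.9]. Partition $D$ into $p\le r$ congruent boxes $I_i$ of diameter at most $2\sqrt d\,p^{-1/d}$. For a centered vector $X$ with covariance $\Sigma$, let $u=\sum_iX_i\mathbf 1_{I_i}$. In the orthonormal system $\sqrt p\,\mathbf 1_{I_i}$, the operator $\mathcal C$ has matrix $\Sigma/p$. Compressing an estimator of $\mathcal C$ thus gives an estimator of $\Sigma$ with no larger relative error.

For a matrix $H$ and a sign vector $s$, write $H_s=(s_is_jH_{ij})$.

**Lemma A.2.** Assume (2.4). Then $\mathcal C\in\mathcal F$ in each of the following cases.

1. $\Sigma$ is diagonal with entries in $[1,2]$.
2. $\Sigma=\lambda I+\epsilon H_s$, where $0\le\epsilon\le1\le\lambda\le2$ and $H$ is symmetric and stochastic. Moreover, for some $m_0\in\mathbb N$ we have $\epsilon\le A\nu_{m_0}$, and $\operatorname{diam}(I_i\cup I_j)\le(m_0+1)p^{-1/d}$ whenever $i\ne j$ and $H_{ij}\ne0$.

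*Proof.* We have $r(\mathcal C)\le p$, and the diagonal entries are within a factor two of each other. This gives condition 1 of Definition 2.1.

The absolute row sums of $\Sigma$ are at most $\|\Sigma\|$, which gives condition 2 for $m<2\sqrt d$. For $m\ge2\sqrt d$ only off-diagonal entries contribute, because $r(\mathcal C)^{-1/d}\ge p^{-1/d}$. They contribute at most $\epsilon\|\mathcal C\|$ if $m\le m_0$, and nothing if $m>m_0$. ∎

The next lemma is a form of Assouad's argument, applied to the random signs familiar from $\mathbb Z_2$ synchronization.

**Lemma A.3.** Let $H$ be a symmetric $b\times b$ matrix with nonnegative entries, and put $\bar H=b^{-1}\sum_{i\ne j}H_{ij}$. Let $s$ be uniform on $\{\pm1\}^b$, and let the data have law $P_s$. Suppose $\mathrm{KL}(P_s\|P_{s'})\le1/2$ whenever $s$ and $s'$ differ in one coordinate. Then every estimator satisfies
$$
\mathbb P(\|\widehat H-H_s\|\ge\bar H/8)\ge1/14.
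$$

*Proof.* Let $s'$ be a conditionally independent draw from the posterior, and set
$$
Y=b^{-1}s^\top(H_s-H_{s'})s=b^{-1}\sum_{i\ne j}H_{ij}(1-s_is_js_i's_j')\in[0,2\bar H].
$$
For $i\ne j$, Jensen's inequality gives
$$
\mathbb E[s_is_js_i's_j']=\mathbb E\big(\mathbb E[s_is_j\mid\text{data}]\big)^2\le\mathbb E\big|\mathbb E[s_i\mid\text{data},s_{-i}]\big|.
$$
The right side is an average of total variation distances between neighboring laws, so it is at most $1/2$ by Pinsker's inequality. Hence $\mathbb EY\ge\bar H/2$, and $\mathbb P(Y\ge\bar H/4)\ge1/7$. On this event, one of $\|\widehat H-H_s\|$ and $\|\widehat H-H_{s'}\|$ is at least $\bar H/8$. These two variables have the same law. ∎

If $I+O\succeq I/2$ and $s,s'$ differ only in coordinate $i$, then
$$
\mathrm{KL}\big(\mathcal N(0,I+O_s)\,\|\,\mathcal N(0,I+O_{s'})\big)\le2\|O_s-O_{s'}\|_F^2=16\sum_{j\ne i}O_{ij}^2.\tag{A.3}
$$
Indeed, the symmetrized divergence between covariances $\Sigma$ and $\Sigma'$ equals $\frac12\operatorname{Tr}[\Sigma^{-1}(\Sigma'-\Sigma)\Sigma'^{-1}(\Sigma'-\Sigma)]$.

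*Proof of Theorem 2.6(a).* Put $\gamma=1/2$ and fix $\delta\le1/15$. We keep both symbols for use in Appendix B. Bisecting the coordinates cyclically gives nested partitions of $D$ into $2^j$ congruent boxes of diameter at most $2\sqrt d\,2^{-j/d}$. Use the partition into $p=2^{\lfloor\log_2r\rfloor}$ cells.

**Step 1: the logarithmic term.** Let $z=\min\{1/2,\log(p/\delta)/(4N)\}$. Let $P_0$ and $P_j$, $1\le j\le p$, be the laws of $N$ Gaussian observations with covariances $I$ and $I+\sqrt z\,e_je_j^\top$. The covariances are $z^\gamma$-separated, and
$$
\mathbb E_0(dP_j/dP_0)^2\le(1-z)^{-N}\le\sqrt{p/\delta}.\tag{A.4}
$$
The left side equals $(1-z)^{-N/2}$ here.

The events $\Omega_j$ that an estimator is at distance less than $z^\gamma/2$ from the $j$th covariance are disjoint. If $P_j(\Omega_j)\ge1-\delta$ for all $j\ge0$, the Cauchy–Schwarz inequality gives
$$
\delta\ge\sum_{j\ge1}P_0(\Omega_j)\ge(1-\delta)^2\sqrt{p\delta},
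$$
which is false. So under one of these laws, with probability greater than $\delta$, the relative error is $\gtrsim\min\{1,(\log(er/\delta)/N)^\gamma\}$.

**Step 2: the band.** Let $b\in[2,p]$ be a power of two, and take a box of the nested partitions made of $b$ cells. On these cells let $H$ have zero diagonal and off-diagonal entries $1/(b-1)$. Let $H$ be the identity elsewhere. Put
$$
m_b=\lceil2\sqrt d\,b^{1/d}\rceil-1,\qquad\epsilon_b=\tfrac18\min\{\nu_{m_b},(b/N)^\gamma\}.
$$
Lemma A.2 applies to $I+\epsilon_bH_s$ with $m_0=m_b$. By (A.3), neighboring Gaussian samples have divergence at most $16N\epsilon_b^2/(b-1)\le1/2$. Lemma A.3, applied on the $b$ cells, gives relative error $\gtrsim\epsilon_b$ with probability at least $1/14$.

**Step 3: combination.** By (1.2), $9^{-d}\omega_dm_b^d\le b$. Let $\epsilon=\max_b\epsilon_b$, with $\epsilon=0$ if $p=1$. If $\nu_{m_b}>(b/N)^\gamma$ for every $b$, then $(r/N)^\gamma\lesssim\epsilon+N^{-\gamma}$. Otherwise, the smallest $b$ for which this inequality fails satisfies
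$$
\nu_{m_b}+(b/N)^\gamma\le2(b/N)^\gamma\lesssim\epsilon+N^{-\gamma}.
$$
In both cases,
$$
\mathcal R_\gamma(9^{-d}\omega_d)\lesssim\epsilon+\min\{1,(\log(er)/N)^\gamma\}.
$$
Taking $\delta=1/15$ completes the proof. ∎

*Proof of Theorem 2.6(b).* Use $S^d$ cubes, where $S=\lfloor r^{1/d}\rfloor\ge2\sqrt d\,m_\circ$. Let
$$
E=\{z\in\mathbb Z^d\setminus\{0\}:\|z\|\le m_\circ-\sqrt d\}.
$$
This set is nonempty, and a volume comparison gives $|E|+1\ge\omega_d(m_\circ-\frac32\sqrt d)^d\ge\omega_dm_\circ^d/2$. Hence $|E|\ge\omega_dm_\circ^d/4$.

For distinct grid points let $H_{ij}=\mathbf 1\{i-j\in E\}/|E|$, and choose the diagonal to make $H$ stochastic. Each shift $z\in E$ keeps a fraction at least $1-\|z\|_1/S\ge1/2$ of the points inside the grid. Thus $\bar H\ge1/2$.

Take $\epsilon=\frac1{12}\sqrt{\omega_d(m_\circ-1)^d/N}\le\nu_{m_\circ-1}/12$. Lemma A.2 applies to $I+\epsilon H_s$ with $m_0=m_\circ-1$, and $16N\epsilon^2/|E|\le1/2$. Lemma A.3 gives $\mathcal M\gtrsim\epsilon$. Finally, $(1-1/m_\circ)^d\ge2/3$, so $\nu_{m_\circ}+\sqrt{\omega_dm_\circ^d/N}\lesssim\epsilon$. Combine this with Step 1. ∎

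## Appendix B. Proofs of results in Section 3

### B.1 Heavy-tailed data: Upper bound

For a law $P$ on $\mathbb R$ with quantile function $F^{-1}$, let $\operatorname{tm}_a(P)=\int_a^{1-a}F^{-1}$ if $a<1/2$, and let $\operatorname{tm}_a(P)=0$ otherwise.

**Lemma B.1.** Let $\xi_1,\dots,\xi_n$ be i.i.d., and let $(\tilde\xi_i)$ differ from them in at most $\eta'n$ places. Fix a measurable real function $Y(\vartheta,\xi)$, a law $\rho_0$ for $\vartheta$, and numbers $\beta\ge0$ and $t,\sigma>0$. Put $z=(\beta+t)/n$ and $a=z+\eta'$. Let $P_\rho$ be the law of $Y(\vartheta,\tilde\xi_i)$, given the data, for $\vartheta\sim\rho$ and an independent uniform index $i$.

With probability at least $1-3e^{-t}$, every $\rho$ with $\mathrm{KL}(\rho\|\rho_0)\le\beta$ and $\mathbb E_\rho\mathbb E|Y|^{q/2}\le\sigma^{q/2}$ satisfies
$$
|\operatorname{tm}_{3a}(P_\rho)-\mathbb E_\rho\mathbb EY|\lesssim\sigma\min\{1,\ z^\gamma+(\eta')^{1-2/q}\}.
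$$

*Proof.* If $a\ge1/6$, the left side is at most $\sigma$ and the claim is immediate. Otherwise let $B=\sigma a^{-2/q}$, and let $Y_B$ be $Y$ clipped to $[-B,B]$. The moment bound gives
$$
\mathbb E_\rho\mathbb P(|Y|>B)\le a,\qquad\mathbb E_\rho\mathbb E|Y-Y_B|\le aB,\qquad\mathbb E_\rho\mathbb EY_B^2\le w^2:=\sigma^2+aB^2.
$$
In the last bound, $\sigma^2$ suffices for $q\ge4$ and $aB^2$ suffices for $q\le4$.

We use the PAC-Bayesian inequality [8]: for bounded measurable $h$, with probability at least $1-e^{-t}$, all $\rho$ satisfy
$$
\mathbb E_\rho\frac1n\sum_ih(\vartheta,\xi_i)\le\mathbb E_\rho\log\mathbb Ee^{h(\vartheta,\xi)}+\frac{\mathrm{KL}(\rho\|\rho_0)+t}n.
$$

First take $h=\mathbf 1\{|Y|>B\}$. Then $P_\rho$ gives mass at most $(e-1)a+z+\eta'<3a$ to the complement of $[-B,B]$. Its trimmed mean is therefore within $6aB$ of its clipped mean. Corruption changes the clipped mean by at most $2aB$.

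Next take $h=\pm\lambda Y_B$ with $\lambda=\sqrt z/w\le1/B$, and use $\log\mathbb Ee^h\le\mathbb Eh+\mathbb Eh^2$. The uncorrupted clipped mean is then within $2w\sqrt z\le2\sigma\sqrt z+2aB$ of its expectation.

The total error is at most $11\sigma a^{1-2/q}+2\sigma\sqrt z$. ∎

With $\beta=0$ and no parameter $\vartheta$, this is a scalar mean estimator. We use the batches of Section 2 and always take $\eta'=8\eta$, which also covers the $n/2$ pairs of the pilot. In the rest of this subsection, $r=r(\mathcal C)$ and constants may depend on $A,q,L$. For $0\le\psi\le1$, Minkowski's inequality in an orthonormal basis gives
$$
\big\|\,\|\psi u\|^2\big\|_{L^{q/2}}\le L^2\int\psi(x)^2k(x,x)\,dx.\tag{B.1}
$$

**Lemma B.2.** Given measurable $\psi,\psi':D\to[0,1]$, $\beta\ge1$ and $t>0$, there is a compact operator $\widehat{\mathcal C}_{\psi,\psi'}$, computed from the first batch, with the following property. If $r\int\psi^2\le\beta$ and $r\int(\psi')^2\le\beta$, then with probability at least $1-3e^{-t}$,
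$$
\|\widehat{\mathcal C}_{\psi,\psi'}-\psi\,\mathcal C\psi'\|\lesssim\|\mathcal C\|\Big[\Big(\frac{\beta+t}N\Big)^\gamma+\eta^{1-2/q}\Big].
$$

*Proof.* Identify $L^2(D)$ with $\ell^2$. Under $\rho_0$, let $\vartheta=(\vartheta_1,\vartheta_2)$ consist of two sequences of independent $\mathcal N(0,1/\beta)$ variables. For unit vectors $v,w$, let $\rho_{v,w}$ be the shift of $\rho_0$ by $(v,w)$. Its divergence from $\rho_0$ is $\beta$.

Take $Y=\langle\vartheta_1,\psi u\rangle\langle\vartheta_2,\psi'u\rangle$; both series converge almost surely. Its mean under $\rho_{v,w}$ is $\langle v,\psi\mathcal C\psi'w\rangle$. Given $u$, the first factor is normal with mean $\langle\psi v,u\rangle$ and variance $\|\psi u\|^2/\beta$. By (B.1), its $L^q$ norm is at most $L(1+\sqrt{qA})\|\mathcal C\|^{1/2}$. The same holds for the second factor. Lemma B.1 therefore applies with $\sigma\lesssim\|\mathcal C\|$.

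Define
$$
e(T)=\sup_{v,w}|\langle v,Tw\rangle-\operatorname{tm}_{3a}(P_{\rho_{v,w}})|,
$$
where $v,w$ range over a countable dense set of unit vectors. Choose a compact $T$ with $e(T)\le2\inf e$, the infimum being over compact operators. A zero infimum is attained, since minimizing sequences are then Cauchy. We obtain $\|T-\psi\mathcal C\psi'\|\le3e(\psi\mathcal C\psi')$. ∎

We assemble these local estimates in two ways. Both use weights with $\int\psi^2\le2^{-j}$. In each lemma, $e_{\rm loc}$ is the largest error of the local estimates used.

**Lemma B.3 (Blocks).** From at most $36^d4^j$ local estimates one can form a compact $T$ with
$$
\|T-\mathcal C\|\le7^de_{\rm loc}+\sup_x\int_{\|x-y\|>\kappa_j}|k(x,y)|\,dy.
$$

*Proof.* Take a maximal $\kappa_j$-separated set $\{x_i\}\subset D$, with Voronoi cells $U_i$. Each cell lies in a ball of radius $\kappa_j$. By volume comparison and (1.2), there are at most $(1+\sqrt d/\kappa_j)^d\le6^d2^j$ points, and at most $7^d$ lie within $3\kappa_j$ of any one of them.

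Let $T$ be the sum of the estimates of $\mathbf 1_{U_i}\mathcal C\mathbf 1_{U_l}$ over pairs with $\|x_i-x_l\|\le3\kappa_j$, each restricted to its block. These blocks cover all pairs with $\|x-y\|\le\kappa_j$. Apply Schur's test to the block errors and to the omitted kernel. ∎

The second construction averages local estimates over translates, as in [1, 7]. It uses Gaussian windows, followed by a polynomial correction that widens and flattens the resulting taper.

**Lemma B.4 (Windows).** Let $R\in\mathbb N$ and $\ell=2^{-j/d}/3$. From at most $4^d2^j$ local estimates one can form a compact $T$ with
$$
\|T-\mathcal C\|\le8^Re_{\rm loc}+\sup_x\int\min\Big\{1,\frac{2\pi\|x-y\|^2}{R\ell^2}\Big\}^R|k(x,y)|\,dy.
$$

*Proof.* On $\mathbb R^d$ define
$$
\phi(x)=(\sqrt2/\ell)^{d/2}e^{-\pi\|x\|^2/\ell^2},\qquad\psi=\min\{1,(\|\phi\|_1\phi)^{1/2}\}.
$$
Then $\|\phi\|_2=1$, $\|\phi\|_1^2=(\sqrt2\ell)^d$ and $\int(\phi/\psi)^2\le2$. A subscript $z$ denotes translation by $z$.

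Cover $D$ by $\lceil1/\ell\rceil^d\le4^d2^j$ cubes $U$ of side $\ell$, and let $\Psi_U=\sup_{z\in U}\psi_z$. Integrating coordinatewise,
$$
\int\Psi_U^2\le\|\phi\|_1\int\sup_{z\in U}\phi_z=2^d\|\phi\|_1^2\le2^{-j}.
$$
For $z\in\mathbb R^d$, let $U(z)$ contain the point of $D$ nearest to $z$. Since $D$ is convex and $\psi$ is radially nonincreasing, $\chi_z:=\phi_z/\Psi_{U(z)}\le\phi_z/\psi_z$ on $D$. Set
$$
G=\int_{\mathbb R^d}\chi_z\,\widehat{\mathcal C}_{\Psi_{U(z)},\Psi_{U(z)}}\,\chi_z\,dz.
$$
This integral converges in operator norm. With exact local covariances it would equal $\int\phi_z\mathcal C\phi_z\,dz=g\circ\mathcal C$, where $g(x,y)=e^{-\pi\|x-y\|^2/(2\ell^2)}$. For unit vectors $v,w$ we have $\int\|\chi_zv\|\|\chi_zw\|\,dz\le2$. Hence
$$
\|G-g\circ\mathcal C\|\le2e_{\rm loc}.
$$

Let $h=g^{1/R}$. Multiplication of kernels by $h$ is the map $T\mapsto\int\tilde\phi_zT\tilde\phi_z\,dz$, where $\tilde\phi$ is $\phi$ with $\ell$ replaced by $\sqrt R\,\ell$. It is therefore a contraction on compact operators. Consequently, multiplication by
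$$
P(h)=\sum_{i=R}^{2R-1}\binom{2R-1}ih^{i-R}(1-h)^{2R-1-i}
$$
has norm at most $2^{2R-1}2^{R-1}\le8^R/2$.

Put $T=P(h)\circ G$ and $f=P(h)g$, so that $\|T-f\circ\mathcal C\|\le8^Re_{\rm loc}$. Now $f$ is the probability that a binomial variable with parameters $(2R-1,h)$ is at least $R$. Thus $0\le f\le1$ and
$$
1-f\le4^R(1-h)^R\le\Big(\frac{2\pi\|x-y\|^2}{R\ell^2}\Big)^R.
$$
Schur's test completes the proof. ∎

*Proof of Theorem 3.2.* For $N<4$, output zero.

**The estimator.** Compute $\hat r$ as in Section 2, replacing both averages by the scalar estimator of Lemma B.1 with $t=\log(18/\delta)$. Let $J=\lfloor\log_2\hat r\rfloor$. The candidates are $0$ and the self-adjoint parts of $\widehat{\mathcal C}_{1,1}$ and of the operators in Lemmas B.3 and B.4, for
$$
0\le j\le J,\qquad1\le R\le J,\qquad\beta\in\{1,2,4,\dots,2^{J+1}\}.
$$
A candidate built from $M$ local estimates uses $t=\log(9M/\delta)$. Select by (2.3), with $\widehat Q(v)$ the scalar estimator on the second batch and $t=\log(9|V|/\delta)$.

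**Selection.** Put $\zeta=(\log(1/\delta)/N)^\gamma+\eta^{1-2/q}$. By condition 3, Lemma B.1 applies conditionally on the first batch. With probability at least $1-\delta/3$, the term $\Delta$ in Lemma A.1 satisfies
$$
\Delta\lesssim\|\mathcal C\|\min\{1,\ \zeta+(\log(J+2)/N)^\gamma\}.
$$
If $\zeta$ exceeds a small constant $c(L)$, comparison with the zero candidate proves the theorem.

Otherwise consider the pilot. By (B.1) and conditioning, the $L^{q/2}$ norms of $\|u_1\|^2$ and $\langle u_1,u_2\rangle^2$ are at most $L^2\operatorname{Tr}\mathcal C$ and $L^4\operatorname{Tr}\mathcal C^2$. For the latter, apply the argument for (B.1) to $\mathcal C^{1/2}u_2$. Lemma B.1 then gives (A.1) with probability at least $1-\delta/3$. On both events, $\Delta\lesssim\mathcal E(\omega_d)\|\mathcal C\|$.

It remains to exhibit one candidate with deterministic parameters $j,R\le\log_2r$ and $\beta<2r$ that has the claimed error with probability at least $1-\delta/3$. The candidates $0$ and $\widehat{\mathcal C}_{1,1}$, the latter with $r\le\beta<2r$, handle the first two entries of the minimum defining $\mathcal R_\gamma(\omega_d)$. We may therefore assume that the third is the smallest. Below, $\beta$ is the least power of two not less than $r2^{-j}$. Both constructions have $t\lesssim d+\log(er/\delta)$.

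**Part (a).** Choose $j$ by (A.2) for the minimizing $m$. Lemmas B.2 and B.3 give relative error
$$
\lesssim\nu_m+7^d\Big[\Big(\frac{\omega_dm^d+d+\log(er)}N\Big)^\gamma+\zeta\Big].
$$
Since $7^d\sqrt d\lesssim8^d$, the claim follows.

**Part (b).** Constants may now depend on $\alpha$. Take $b$ as in (2.5) and
$$
R=\Big\lceil\alpha+1+\frac\alpha{12}\log_2d\Big\rceil.
$$
If $b<2$ or $b^d>r$, one of the two unstructured candidates suffices by (2.5). So assume $2^d\le b^d\le r$. If $R>\log_2r$, then $r$ is bounded in terms of $\alpha$, and $\widehat{\mathcal C}_{1,1}$ suffices. Otherwise choose $j$ with $b^d\le r2^{-j}\le2b^d$, and use Lemma B.4.

By (2.1) and (2.2), for every real $s>0$,
$$
\Theta(s):=\sup_x\int_{\|x-y\|>sr^{-1/d}}|k(x,y)|\,dy\le7A(4\sqrt d/s)^\alpha\|\mathcal C\|.
$$
Put $w=\ell r^{1/d}\sqrt{R/(2\pi)}\gtrsim b\sqrt R$. Since $2R\ge\alpha+1$, the integral in Lemma B.4 is at most
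$$
\int_0^w\frac{(\alpha+1)s^\alpha}{w^{\alpha+1}}\Theta(s)\,ds\lesssim(d/R)^{\alpha/2}b^{-\alpha}\|\mathcal C\|.
$$
Since $d\le b^d$, Lemma B.2 and (2.5) give $e_{\rm loc}\lesssim\mathcal E(\omega_d)\|\mathcal C\|$. The relative error is thus
$$
\lesssim\big(8^R+(d/R)^{\alpha/2}\big)\mathcal E(\omega_d).
$$
Finally, $8^R\lesssim d^{\alpha/4}$ and $R\gtrsim\log(ed)$. ∎

### B.2 Heavy-tailed data: Lower bounds

As in lower bounds for mean estimation [12], we place part of the covariance on a rare event.

*Proof of Theorem 3.4.* For $q\ge4$, Steps 1–3 in the proof of Theorem 2.6(a) give all terms except the one involving $\eta$. For $q<4$ we change the laws in Steps 1 and 2; Step 3 is unchanged.

In Step 1, under $P_0$ let the coordinates be $X_i=G_i+\zeta_iz^{-1/q}G_i'$. Here $G_i,G_i'$ are standard normal, $\zeta_i$ is Bernoulli$(z)$, and all are independent. Under $P_j$ set $\zeta_j=0$. The covariances are diagonal with entries in $[1,2]$, and they are $z^{1-2/q}$-separated. Moreover $P_0\ge(1-z)^NP_j$, so (A.4) holds.

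In Step 2, let $\theta=\min\{1,b/N\}$ and $X=G+\zeta\theta^{-1/q}Y$, with independent
$$
G\sim\mathcal N(0,I),\qquad\zeta\sim\text{Bernoulli}(\theta),\qquad Y\sim\mathcal N(0,I+\theta^{-\gamma}\epsilon_bH_s).
$$
Here $\theta^{-\gamma}\epsilon_b\le1/8$, and $X$ has covariance $(1+\theta^\gamma)I+\epsilon_bH_s$, so Lemma A.2 applies. Reveal $(G,\zeta,\zeta Y)$. By (A.3), neighboring samples have divergence at most $16N\theta/(64(b-1))\le1/2$, as required.

In both models $\Sigma\succeq I$. For a unit vector $v$, the variable $\langle X,v\rangle$ is conditionally normal, and its conditional variance has $L^{q/2}$ norm at most $3$. Hence $L=\sqrt{3q}$ is admissible.

For corruption and any $q>2$, use the laws $P_0,P_1$ just constructed with $z=\eta/2$. Under $P_0$, the adversary deletes the term $\zeta_1z^{-1/q}G_1'$ whenever it occurs, until the budget is exhausted. This satisfies condition 3. By Markov's inequality, the budget suffices with probability at least $1/2$. On that event the observed sample has law $P_1$. An estimator that is within less than $z^{1-2/q}/2$ of the truth with probability at least $1-\delta$ under $P_1$ therefore fails to be so under the corrupted $P_0$ with probability at least $(1-\delta)/2>\delta$. ∎

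*Proof of Theorem 3.5.*

**A spectral splitting.** Let $S=8a$, let $\mathsf L$ be the Laplacian of the path on $S$ vertices, and put $h=I-\mathsf L/4$. This matrix is symmetric, stochastic and tridiagonal, with diagonal entries at most $3/4$. Its eigenvalues are $\cos^2(\pi l/(2S))$ for $0\le l<S$. The squared entries of the unit eigenvectors equal $1/S$ for $l=0$ and are at most $2/S$ otherwise. Hence
$$
(h^{S^2})_{ii}\le\frac1S\Big(1+2\sum_{l\ge1}e^{-\pi^2l^2/4}\Big)\le\frac2S.
$$

Let $H=h^{\otimes d}$. Then $0\preceq H\preceq I$ and $\bar H\ge1-(3/4)^d\ge1/2$. Let $O$ be the spectral part of $H$ with eigenvalues greater than $\theta$, and put $O'=O+(H-O)/\theta$. Then
$$
0\preceq O\preceq O'\preceq I,\qquad(1-\theta)O+\theta O'=H.
$$
Since $O^2\preceq\theta^{-S^2}H^{S^2}$ and $\theta^{-S^2}=2^d$, every row satisfies
$$
\sum_jO_{ij}^2\le(4/S)^d=2^{-d}/N.\tag{B.2}
$$

**The processes.** Let $K=\lceil e^{2\theta N/d}\rceil$ and $r=(SK)^d$. Since $\theta N\ge a^{d/2}$,
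$$
\log(er)\le1+d\log(16a)+2\theta N\le13\,\theta N.
$$
Divide $D$ into $K^d$ cubic blocks, each made of $S^d$ cubic cells, and give each block its own sign vector $s$. Independently for each block and each observation, draw the cell values from $\mathcal N(0,I+O_s)$ with probability $1-\theta$, and from $\mathcal N(0,I+O_s')$ with probability $\theta$.

The covariance $\Sigma$ is block diagonal with blocks $I+H_s$, and $\|\Sigma\|=2$. It links only cells that touch. Lemma A.2 with $m_0=\lceil2\sqrt d\rceil-1$ gives $\mathcal C\in\mathcal F$.

Given the mixture labels, an observation is centered Gaussian with covariance at most $2I\preceq2\Sigma$. This proves the exponential moment bound and the $L^q$ bounds.

**The lower bound.** Draw all signs independently and uniformly, and reveal all mixture labels. A given block uses the first component in all $N$ observations with probability $(1-\theta)^N\ge e^{-2\theta N}\ge K^{-d}$. Some block does so with probability at least $1-e^{-1}$.

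Condition on labels for which this happens, and take the first such block. Its signs $s$ are still uniform. Its data are $N$ independent draws from $\mathcal N(0,I+O_s)$, and the other blocks are independent of both. By (A.3) and (B.2), neighboring sign vectors give divergence at most $16\cdot2^{-d}\le1/2$.

The true covariance of this block is $I+H_s$. By Lemma A.3, the estimation error is at least $\bar H/8\ge1/16$ with conditional probability at least $1/14$. Hence, for some fixed choice of signs, the relative error is at least $1/32$ with probability at least $(1-e^{-1})/14>1/23$. ∎
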